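# Gas and cluster branches of a trapped attractive Bose gas: exact results in wide and tight traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study trapped bosons with a hard core and a weak attraction of longer range, when the total scattering length is negative. Approximate calculations indicate that a dilute and a dense branch coexist in a wide trap and merge in a tight one. We prove this within the non-local Gross–Pitaevskii theory, for a general radially decreasing attraction. In a wide trap the ground state has exactly one first-order transition from gas to cluster. In a sufficiently tight trap there is exactly one positive stationary state for every particle number, and it varies analytically. For attractions with nonnegative Fourier transform, the resulting behaviour of the size holds for the exact many-body ground state in the dilute limit.

## I. INTRODUCTION

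A trapped condensate with negative scattering length, such as $^7$Li, survives only below a critical number of atoms [1]. The local Gross–Pitaevskii (GP) functional describes this metastable cloud. It has no ground state, however, and so cannot say what lies beyond.

Parola, Salasnich and Reatto [2] split the interaction into a contact repulsion and an attraction of range $r_e$. With a Gaussian ansatz and numerical integration they found a second, denser branch, whose radius tends to a Thomas–Fermi limit. The size jumps between the branches in wide traps, and the jump disappears when the trap length $a_0$ falls below about $5r_e$. Biswas, Das, Salasnich and Chakrabarti [3] obtained the same picture for a hard core with a van der Waals tail, using the potential harmonic and adiabatic approximations. Such calculations cannot exclude further branches, or a transition outside the range of atom numbers scanned.

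The closest rigorous results known to us concern untrapped systems. Without kinetic energy, the steady state is unique for general attractive kernels [4–6]. With Riesz attraction and local repulsion, existence and limit profiles are known [7]. Without repulsion, the binding transition has been analysed for short-range kernels [8], and Lv and Zhang recently proved uniqueness of the Yukawa ground state [9]. The dependence on trap size involves the kinetic, trap, repulsive and attractive terms together, and these results do not address it.

In the present work we keep all four terms and use no ansatz. The main result is that a tight trap removes the second branch **for all particle numbers at once**. This is not a perturbative statement, because at large particle number the attraction dominates any fixed trap. The proof compares two partial waves of the attraction. The dipole wave bounds the radius of every stationary cloud, while a breathing instability would require a strictly larger radius.

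Sections II and III reduce the many-body problem to the non-local GP functional. Section IV gives the estimates on its stationary states. Section V contains the results and their application to $^7$Li, and Sec. VI discusses their scope.

## II. MANY-BODY CALCULATION: (a) HAMILTONIAN AND LIMITING FUNCTIONAL

We set $\hbar^2/2m=1$ and measure lengths in units of $r_e$, so that the trap strength is $\omega=(r_e/a_0)^2$. The Hamiltonian is

$$
H_N=\sum_{i=1}^N\left(-\Delta_i+\omega^2|x_i|^2\right)+\sum_{i<j}\left[v_a(x_i-x_j)-8\pi a\,W(x_i-x_j)\right],\tag{1}
$$

where $v_a$ is a hard core of diameter $a$. Throughout, $W\in L^1\cap L^2(\mathbb R^3)$ is radial, positive, continuous away from the origin and strictly decreasing. Put $\Gamma=\int W$. To leading order in $a$, the total scattering length is $a_s=a(1-\Gamma)$, which is negative when $\Gamma>1$.

One example is the Yukawa kernel $W=\Gamma e^{-r}/4\pi r$, which gives the non-local interaction of Refs. [2,3]. Another is the damped van der Waals tail $W\propto(1+r^2)^{-3}$. Both have $\widehat W\ge0$.

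Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product, and $B_R$ for the ball of radius $R$ about the origin. Let $X=\{u\in H^1:|x|u\in L^2\}$. For real $u\in X$ with $\|u\|=1$, set $p=u^2$ and define

$$
\mathcal E[u]=T+\omega^2I+MQ(p),\qquad M=8\pi aN,\tag{2}
$$

$$
T=\int|\nabla u|^2,\qquad I=\int r^2p,\qquad Q(p)=\tfrac12\|p\|^2-\tfrac12\langle p,W*p\rangle .
$$

Since $\langle p,W*p\rangle\le\|W\|\,\|p\|$,

$$
Q(p)\ge\tfrac14\|p\|^2-\tfrac14\|W\|^2 .\tag{3}
$$

The space $X$ embeds compactly in $L^2\cap L^4$, so the minimum $e(M,\omega)$ of $\mathcal E$ is attained. Minimizers may be taken positive.

A *stationary state* is any positive critical point of $\mathcal E$ under the constraint $\|u\|=1$. With $\phi=\sqrt M\,u$, $\rho=\phi^2$ and $w=W*\rho$, it satisfies

$$
\Delta\phi=V\phi,\qquad V=U+\rho,\qquad U=\omega^2r^2-w-\mu\tag{4}
$$

for some real $\mu$. Standard elliptic estimates give $\phi\in C^2$, $V\in C^1$ and exponential decay. Positivity gives the ground-state representation

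$$
\int\left(|\nabla\psi|^2+V\psi^2\right)=\int\rho\,|\nabla(\psi/\phi)|^2\ge0,\qquad\psi\in X.\tag{5}
$$

Let $u_\omega$ be the oscillator ground state. Testing (4) with $\phi$, and (5) with $u_\omega$, we obtain

$$
T+\omega^2I+2MQ=\mu\le3\omega+M\|u_\omega\|_\infty^2 .\tag{6}
$$

By (3) and (6), stationary states are bounded in $X$ when $(M,\omega)$ ranges over a compact subset of $[0,\infty)\times(0,\infty)$. By (4) and the compact embedding, they form a compact set in $X$.

## III. MANY-BODY CALCULATION: (b) CONVERGENCE OF ENERGY AND SIZE

Let $E_N$ be the ground-state energy of (1). As in Ref. [3], the size is defined by $r_{av}^2=N^{-1}\sum_i\langle|x_i-\bar x|^2\rangle$, where $\bar x$ is the center of mass.

We use Theorem 1.1 of Lieb, Seiringer and Yngvason [10]. Take $N$ bosons with only the hard core, in a locally bounded potential $F$ that tends to infinity, and let $a=M/8\pi N$. Their energy per particle converges to

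$$
e_0[F]=\min_u\left\{T+\int Fp+\tfrac M2\|p\|^2\right\},\tag{7}
$$

uniformly for bounded $M$.

**Proposition.** *Suppose $\widehat W\ge0$. Let $N\to\infty$ with $M$ and $\omega$ fixed. Then $E_N/N\to e(M,\omega)$. Every limit point of $r_{av}^2$ lies between the smallest and largest values of $I$ among the minimizers of $\mathcal E$.*

*Proof.* Let $H_N^0$ denote (1) without the attraction, and let $W_\epsilon$ be the convolution of $W$ with a narrow Gaussian. By the Sobolev inequality, replacing $W$ by $W_\epsilon$ changes $H_N$ by at most $C\|W-W_\epsilon\|H_N^0$ in the form sense. Also, $e$ is continuous in $W\in L^2$. For the energy it therefore suffices to treat bounded Lipschitz kernels with $W\ge0$ and $\widehat W\ge0$.

For the upper bound, let $p$ be a minimizing density. Positive definiteness gives

$$
\sum_{i<j}W(x_i-x_j)\ge N\sum_i(W*p)(x_i)-\tfrac{N^2}2\langle p,W*p\rangle-\tfrac N2W(0).
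$$

Hence

$$
\limsup E_N/N\le e_0[\omega^2r^2-MW*p]+\tfrac M2\langle p,W*p\rangle\le e(M,\omega).
$$

For the lower bound we freeze some of the particles, following Refs. [11]. Fix $n$ and put $\nu=n^{-1}\sum_{j\le n}\delta_{x_j}$. In a symmetric state, $(W*\nu)(x_N)$ has the same expectation as $W(x_1-x_2)$. The expectation of $\langle\nu,W*\nu\rangle$ exceeds it by at most $W(0)/n$. Therefore

$$
\frac{\langle H_N\rangle}N\ge\Big\langle-\Delta_N+\omega^2|x_N|^2-M(W*\nu)(x_N)+\tfrac M2\langle\nu,W*\nu\rangle\Big\rangle-\frac{MW(0)}{2n}.\tag{8}
$$

For fixed $x_1,\dots,x_n$, the other particles form a hard-core gas in the potential $\omega^2r^2-MW*\nu$.

The functions $W*\nu$ are uniformly bounded and uniformly Lipschitz. For any $\eta>0$, finitely many of them thus approximate all the others to within $\eta(1+r^2)$. Applying (7) to this finite family and letting $\eta\to0$ makes the limit uniform in $\nu$. Moreover,

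$$
e_0[\omega^2r^2-MW*\nu]+\tfrac M2\langle\nu,W*\nu\rangle\ge e(M,\omega),
$$

because $\langle p-\nu,W*(p-\nu)\rangle\ge0$. Letting $N\to\infty$ and then $n\to\infty$ in (8) proves the lower bound.

Finally, $E_N/N$ is concave in $\omega^2$, with slope $\langle|x_1|^2\rangle$. Limit points of these slopes lie between the one-sided derivatives of $e$. By compactness, those derivatives are the extreme values of $I$ among minimizers. The center of mass separates and contributes only $\langle|\bar x|^2\rangle=3/(2N\omega)$. ∎

## IV. GP THEORY WITH NON-LOCAL INTERACTION

From here on we do not assume $\widehat W\ge0$.

### A. Symmetry

**Lemma 1.** *Every stationary state is radial and nonincreasing.*

*Proof.* We use moving planes [12]. For $s>0$, let a subscript $s$ denote reflection in the plane $x_1=s$. On the half-space $x_1>s$, the difference $d=\phi-\phi_s$ satisfies

$$
-\Delta d+Ud+\phi^3-\phi_s^3=(w-w_s)\phi_s-4\omega^2s(x_1-s)\phi_s.\tag{9}
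$$

Let $h=d_+$ on this half-space and $h=0$ elsewhere. Since $W$ decreases, $w-w_s\le2\|\phi\|_\infty W*h$. Testing (9) with $h$ gives

$$
\int\left(|\nabla h|^2+\omega^2r^2h^2\right)\le C\|h\|^2,
$$

with $C$ independent of $s$. Fix $L$ with $\omega^2L^2\ge2C$. The Sobolev inequality then shows that either $h=0$ or $|\{h>0\}\cap B_L|\ge c$, with $c>0$ independent of $s$. In particular, $h=0$ for $s\ge L$.

If $h=0$, the right side of (9) is strictly negative, so $d<0$ in the open half-space. For nearby $s$, the set $\{h>0\}\cap B_L$ then has measure below $c$, and again $h=0$. The set of $s>0$ with $h=0$ is thus nonempty, open and closed, so it contains every $s>0$. The direction was arbitrary, which proves the lemma. ∎

### B. Dipole and breathing thresholds

For $\ell=1,2$, let $K_\ell$ be the integral operator on radial functions in $L^2(\mathbb R^3)$ with kernel

$$
k_\ell(r,s)=\frac12\int_{-1}^1g(t)P_\ell(t)\,dt,\qquad g(t)=W\!\left(\sqrt{r^2+s^2-2rst}\right),
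$$

where $P_\ell$ is the Legendre polynomial. For $r\ne s$, integration by parts gives

$$
k_1=\frac14\int_{-1}^1(1-t^2)\,dg(t),\qquad k_2=\frac14\int_{-1}^1t(1-t^2)\,dg(t).
$$

Since $g$ is strictly increasing,

$$
|k_2|<k_1.\tag{10}
$$

Restricted to a ball, both operators are Hilbert–Schmidt. By the Perron–Frobenius theorem, the norm $\lambda(R)$ of $K_1$ on $B_R$ is a simple eigenvalue with a positive eigenfunction. It is continuous and strictly increasing in $R$.

We have $W*(f\hat x)=(K_1f)\hat x$, and slowly varying trial functions show that $\lambda(R)$ runs from $0$ to $\Gamma$. For the rest of this section assume $\Gamma>1$, and define $R_*$ by

$$
\lambda(R_*)=1.\tag{11}
$$

The next lemma is a linear counterpart of the convexity found by Delgadino, Yan and Yao [6].

**Lemma 2.** *There are $R_2>R_*$ and $\theta<1$ such that $\langle\delta,W*\delta\rangle\le\theta\|\delta\|^2$ for every radial $\delta\in L^2$ supported in $B_{R_2}$ with $\int\delta=0$.*

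*Proof.* By (10) and compactness, $K_2$ has norm less than $1$ on $B_{R_*}$. By continuity, it has norm $\theta<1$ on some larger ball $B_{R_2}$.

Since $\int\delta=0$, Newton's theorem gives a radial $\Phi$, supported in $B_{R_2}$, with $\Delta\Phi=\delta$. Its traceless Hessian is

$$
A=Z(r)\left(\hat x\otimes\hat x-\tfrac13\mathbb 1\right),\qquad Z=\Phi''-\Phi'/r,
$$

and its Fourier transform is $\widehat A=(\hat k\otimes\hat k-\frac13\mathbb 1)\widehat\delta$. For unit vectors $e,e'$,

$$
\operatorname{Tr}\left[(e\otimes e-\tfrac13\mathbb 1)(e'\otimes e'-\tfrac13\mathbb 1)\right]=\tfrac23P_2(e\cdot e').
$$

We now evaluate $\sum\|A_{ij}\|^2$ and $\sum\langle A_{ij},W*A_{ij}\rangle$ in both position and momentum space. This gives $\|\delta\|=\|Z\|$ and $\langle\delta,W*\delta\rangle=\langle Z,K_2Z\rangle\le\theta\|Z\|^2$. ∎

### C. The edge of the cloud

Differentiating $w=W*\rho$ gives $w'=K_1\rho'$. Hence

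$$
U'=2\omega^2r+K_1|\rho'|>0.\tag{12}
$$

Put $y=-\phi'/\phi\ge0$. If $U(R)\ge B^2$ with $B>0$, then

$$
\rho(r)\le\frac2{(r-R)^2},\qquad y(r)\ge B\qquad(r>R).\tag{13}
$$

The first bound is the Keller–Osserman comparison [13]: we have $\Delta\phi\ge\phi^3$ for $r>R$, and $\sqrt2/(r-R)$ is a supersolution. For the second, $(r\phi)''\ge B^2r\phi$ and decay at infinity force $(r\phi)'\le-Br\phi$.

**Lemma 3.** *For each $R>R_*$ there is $\Lambda$, depending only on $W$ and $R$, such that $U(R)\ge-\Lambda$ for every stationary state, whatever $M$ and $\omega$.*

*Proof.* Choose $\eta>0$ with $R-\eta>R_*$. For small $r_1>0$, the operator $K_1$ on the shell $S=\{r_1\le r\le R-\eta\}$ has top eigenvalue $\lambda_S>1$. Its eigenfunction $f_0$ is continuous and positive on $S$.

Approximate $f_0$ in $L^2$ by a smooth $f$ with $0\le f\le f_0$, supported inside $S$. Since $|K_1(f-f_0)|\le\|W\|\,\|f-f_0\|$, we can arrange that

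$$
K_1f-f\ge c>0\ \text{ on }S,\qquad K_1f-f\ge0\ \text{ elsewhere}.
$$

By (12), $V'=2\omega^2r+K_1|\rho'|-|\rho'|$. By (4), $V=y^2-\operatorname{div}(y\hat x)$. Multiplying the first identity by $f$ and integrating by parts, we obtain

$$
c\int_S|\rho'|<\int fV'=-\int V\operatorname{div}(f\hat x)\le C_f\int_S(y+y^2).\tag{14}
$$

Suppose now that $U(R)<-\Lambda$. Insert in (5) the Dirichlet ground state of the shell $R-\eta<r<R$, whose eigenvalue is $\pi^2/\eta^2$. This gives $\rho(R-\eta)\ge\Lambda':=\Lambda-\pi^2/\eta^2$, and so $\rho\ge\Lambda'$ on $S$. Take $\Lambda$ so large that $\sqrt{\Lambda'}\ge\max(1,4/r_1,1/\eta)$.

We claim that $y\le2\sqrt\rho$ on $S$. For $r<R$, Eq. (4) gives

$$
y'=y^2-2y/r-V\ge y^2-2y/r-\rho .
$$

If $y>2\sqrt\rho$ at a point of $S$, then $y'\ge y^2/2$ from that point up to $R$, because $\rho$ and $1/r$ decrease. Thus $y$ blows up within a distance $2/y<\eta$, which is impossible. This proves the claim.

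Since $|\rho'|=2y\rho$, it follows that $y+y^2\le2|\rho'|/\sqrt{\Lambda'}$ on $S$. For large $\Lambda$ this contradicts (14). ∎

**Lemma 4.** *Fix $\omega_0>0$ and $R>R_*$. Then $U(R)\to\infty$, uniformly over stationary states, as $\omega+M\to\infty$ with $\omega\ge\omega_0$.*

*Proof.* Fix $R'\in(R_*,R)$. By Lemma 3,

$$
U(R)\ge-\Lambda(R')+\omega^2(R^2-R'^2)+w(R')-w(R).
$$

It suffices to show that $w(R')-w(R)\ge c(M-C)$.

Lemma 3 and (12) give a radius $L$, depending only on $W$, $R'$ and $\omega_0$, with $U(L-1)\ge1$. By (13), both $\rho(L)$ and the mass outside $B_L$ are bounded. Writing $\rho=\int_0^\infty|\rho'(s)|1_{B_s}\,ds$, we have

$$
w(R')-w(R)=\int_0^\infty|\rho'(s)|\,|B_s|\,G(s)\,ds,
$$

$$
G(s)=\frac{(W*1_{B_s})(R')-(W*1_{B_s})(R)}{|B_s|}.
$$

The function $G$ is positive and continuous on $[0,\infty)$, with $G(0)=W(R')-W(R)$. It therefore has a positive minimum on $[0,L]$. Finally,

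$$
\int_0^L|\rho'(s)|\,|B_s|\,ds=\int_{B_L}\big(\rho-\rho(L)\big)\ge M-C .\qquad∎
$$

## V. RESULTS

### A. Tight traps

Call a stationary state *nondegenerate* if the linearized problem at fixed particle number,

$$
(-\Delta+V)\psi+2\phi\left[\phi\psi-W*(\phi\psi)\right]=\mu_1\phi,\qquad\langle\phi,\psi\rangle=0,\tag{15}
$$

has no nonzero radial solution $\psi\in X$ for any real $\mu_1$. Such a solution would be a breathing mode of zero frequency.

**Theorem 1.** *Let $\Gamma>1$. For each $\omega_0>0$ there is $C$ such that, whenever $\omega\ge\omega_0$ and $\omega+M\ge C$, there is exactly one stationary state. It is nondegenerate and analytic in $M$ and $\omega$.*

*In particular, there is $\omega_1<\infty$ such that for $\omega\ge\omega_1$ these conclusions hold for every $M>0$. If $\Gamma\le1$, they hold for all $M$ and $\omega$.*

*Proof.* Suppose $\phi_1\ne\phi_2$ are stationary states with the same $M$ and $\omega$. Put $\delta=\rho_1-\rho_2$, $\sigma=\rho_1+\rho_2$ and $v=\delta/\sigma$. Apply (5) for $\phi_1$ with $\psi=\phi_2$, and then with the roles exchanged, as in Ref. [14]. Adding the two identities gives

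$$
\int\sigma\,|\nabla\ln(\phi_1/\phi_2)|^2=-\langle\delta,V_1-V_2\rangle=\langle\delta,W*\delta\rangle-\|\delta\|^2 .
$$

Since $v=\tanh\ln(\phi_1/\phi_2)$, we obtain

$$
\int\sigma|\nabla v|^2+\|\delta\|^2\le\langle\delta,W*\delta\rangle,\qquad\delta=\sigma v,\qquad\int\delta=0.\tag{16}
$$

A nonzero solution of (15) also satisfies (16), with $\sigma=2\rho$ and $\delta=2\phi\psi$. This follows on multiplying (15) by $2\psi$ and using (5). It therefore suffices to exclude (16) for radial $\delta$ with $\|\delta\|=1$.

If $\Gamma\le1$, then (16) forces $v$ to be constant. Since $\int\delta=0$, this gives $\delta=0$.

Let $\Gamma>1$, and suppose (16) holds along a sequence with $\omega\ge\omega_0$ and $\omega+M\to\infty$. Then $\int\sigma|\nabla v|^2\le\Gamma$. Fix radii $R_*<R_b<R_c<R_2$. By Lemma 4 and (13), there are numbers $B\to\infty$ such that

$$
\sigma\le C,\qquad\sigma'\le-2B\sigma\qquad(r\ge R_b).
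$$

Because $\|\delta\|=1$, some $r_0\in[R_b,R_c]$ has $|\delta(r_0)|\le C$. For $r\ge R_c$, the Cauchy–Schwarz inequality applied to $v(r)-v(r_0)$ gives

$$
|\delta(r)|\le\frac{\sigma(r)}{\sigma(r_0)}|\delta(r_0)|+\sigma(r)\left(\Gamma\int_{r_0}^r\frac{ds}{4\pi s^2\sigma(s)}\right)^{1/2}.
$$

For $R_b\le s\le r$ we have $\sigma(s)\ge\sigma(r)e^{2B(r-s)}$, so the last term is at most $C\sqrt{\sigma(r)/B}$. Hence

$$
|\delta(r)|\le Ce^{-B(r-R_c)}\qquad(r\ge R_c).
$$

The part of $\delta$ outside $B_{R_2}$ thus tends to zero in $L^1\cap L^2$. Restrict $\delta$ to $B_{R_2}$ and subtract its mean there. This changes $\delta$ by $o(1)$ in $L^2$, so Lemma 2 yields

$$
1\le\langle\delta,W*\delta\rangle\le\theta+o(1),
$$

a contradiction.

Equation (4) with its normalization defines a polynomial map of $(u,\mu,M,\omega)$. On radial functions, its derivative in $(u,\mu)$ is Fredholm of index zero, and it is injective by nondegeneracy. The analytic implicit function theorem therefore applies. Nearby solutions remain positive, because they remain the lowest eigenfunction of their own operator $-\Delta+V$. ∎

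When $\widehat W\ge0$, the Proposition now shows that in a tight trap the exact $r_{av}$ converges to an analytic function of $M$ on all of $(0,\infty)$.

### B. Wide traps

Let $\Gamma>1$ and write $q=-Q$. The sharp Sobolev inequality $\|u\|_6^2\le T/[3(\pi/2)^{4/3}]$ and the uncertainty principle give

$$
q\le\kappa T^{3/2},\qquad\kappa=\frac{2(\Gamma-1)}{3\sqrt3\,\pi^2},\qquad TI\ge\frac94 .\tag{17}
$$

Define

$$
T_0=\frac{15\omega}2,\qquad q_0=\kappa T_0^{3/2},\qquad M_g=\frac{24\omega}{5q_0},\qquad M_*=\inf_{q>0}\frac Tq .
$$

The threshold $M_*$ is finite because $\Gamma>1$, and positive by (3) and (17).

Call a state *dilute* if $T<T_0$ and *dense* if $q>q_0$. By (17), a dilute state has $q<q_0$ and $I>3/(10\omega)$, while a dense state has $T>T_0$.

**Theorem 2.** *Suppose that*

$$
Q(u_\omega^2)<0\qquad\text{and}\qquad e(M_g,\omega)\le0.\tag{18}
$$

*Then there is $M_t\in(0,M_g)$ with the following properties.*

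*(i) All minimizers are dilute for $M<M_t$ and dense for $M>M_t$. Both kinds occur at $M_t$, where $\partial e/\partial M$ jumps.*

*(ii) A dilute local minimizer persists for all $M\le M_g$.*

*Condition (18) holds for all small $\omega$. As $\omega\to0$, we have $M_t\to M_*$, and all dense minimizers satisfy $I\le C$, with $C$ independent of $M$ and $\omega$.*

*Proof.* The trial state $u_\omega$ gives $\mathcal E<3\omega$ for every $M>0$. If $T\ge T_0$, then (17) gives $T+\omega^2I\ge39\omega/5$. A state with $T\ge T_0$ and $\mathcal E<3\omega$ therefore has

$$
Mq>24\omega/5.\tag{19}
$$

For $M\le M_g$, such a state is dense, so it cannot have $T=T_0$. The minimum of $\mathcal E$ over $\{T\le T_0\}$ is thus attained in the interior, which proves (ii). The same argument shows that every global minimizer with $M\le M_g$ is either dilute or dense.

Since $q\le\|W\|^2/4$, Eq. (19) shows that minimizers are dilute for small $M$. A dilute state with $M\le M_g$ has

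$$
\mathcal E\ge T\left(1-M_g\kappa\sqrt{T_0}\right)=\tfrac9{25}T>0.\tag{20}
$$

By (18), all minimizers at $M_g$ are therefore dense.

If $u$ and $u'$ are minimizers at $M<M'$, adding the two variational inequalities gives $q\le q'$. Hence $q$ crosses $q_0$ at exactly one value $M_t$. By compactness, limits from the two sides give a dilute and a dense minimizer at $M_t$, so $M_t<M_g$. Their different values of $q$ produce a kink in the concave function $e$. This proves (i).

Now let $\omega\to0$. Then $Q(u_\omega^2)<0$ eventually, since $\Gamma>1$, and $M_g\to\infty$. For any $M>M_*$, a fixed trial state has negative energy once $\omega$ is small. Thus (18) holds, and (20) gives $\limsup M_t\le M_*$.

A dense minimizer at $M_t$ has $3\omega<\frac25T$. Therefore

$$
\tfrac35T<T-3\omega<M_tq\le M_t\kappa T^{3/2}.
$$

It follows that $T$ and $q$ are bounded below by a constant $c>0$. Then $M_*\le T/q<M_t+3\omega/c$, so $M_t\to M_*$.

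By monotonicity, $q\ge c$ for every dense minimizer. Its chemical potential is $\mu=e-Mq\le3\omega-Mc$. Since $w$ is radially decreasing with integral $\Gamma M$,

$$
U(r)\ge M\left(c-\Gamma/|B_r|\right)-3\omega .
$$

So $U$ is bounded below by a positive constant at some fixed radius $L$. We also have $p(L)\le1/|B_L|$. The second bound in (13) now gives uniform exponential decay of $p$, and hence $I\le C$. ∎

When $\widehat W\ge0$, the exact $r_{av}$ in a wide trap therefore jumps at $M_t$ in the dilute limit. It falls from at least $\sqrt{3/10}\,a_0$ to a length of order $r_e$.

**Corollary.** *Let $\Gamma>1$, and let $\omega_c$ be the supremum of the trap strengths at which some $M$ admits more than one stationary state. Then $0<\omega_c<\infty$. At $\omega_c$, some stationary state has a breathing mode of zero frequency.*

*Proof.* The bounds follow from Theorems 1 and 2. Take points $(M_n,\omega_n)$ with several states and $\omega_n\to\omega_c$. By Theorem 1, the $M_n$ are bounded, so we may assume $M_n\to M_c$.

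Suppose all states at $(M_c,\omega_c)$ were nondegenerate. Compactness and the implicit function theorem would then make the number of states constant nearby. That number is one for $\omega>\omega_c$, which is a contradiction. ∎

### C. Size of the cluster

Let $f_*$ be the positive eigenfunction of $K_1$ on $B_{R_*}$, scaled so that

$$
p_*(r)=\int_r^{R_*}f_*(s)\,ds\quad(r<R_*),\qquad p_*(r)=0\quad(r\ge R_*)
$$

has integral one. This description of the profile without kinetic energy is due to Refs. [4,5].

**Theorem 3.** *Let $\Gamma>1$ and fix any $\omega>0$. As $M\to\infty$, the unique stationary state satisfies $p\to p_*$ in $L^2$ and $I\to\int r^2p_*$. The limit does not depend on the trap.*

*Proof.* In $B_{R_*}$ we have $\nabla p_*=W*\nabla p_*$, so $p_*-W*p_*$ is constant there. For a radial probability density $\tilde p$ supported in this ball, Lemma 2 gives

$$
Q(\tilde p)=Q(p_*)+Q(\tilde p-p_*)\ge Q(p_*)+\tfrac12(1-\theta)\|\tilde p-p_*\|^2.\tag{21}
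$$

By Theorem 1, the stationary state is the minimizer. Smooth trial densities approaching $p_*$ show that $\limsup Q(p)\le\limsup e/M\le Q(p_*)$. By (3), $p$ is then bounded in $L^2$.

By Lemma 4 and (13), the tail of $p$ beyond any $R>R_*$ vanishes in $L^2$, in mass and in second moment. Every weak limit $\tilde p$ is thus a probability density supported in $B_{R_*}$. Convolution with $W$ is compact on a ball, so the attraction converges and $Q(\tilde p)\le Q(p_*)$. Equation (21) gives $\tilde p=p_*$. The $L^2$ norms then converge as well, so the convergence is strong. ∎

For the Yukawa kernel, put $k=\sqrt{\Gamma-1}$. The function $K_1f_*$ is proportional to the spherical Bessel function $j_1(kr)$ inside the ball and to $e^{-r}(r^{-1}+r^{-2})$ outside. Matching logarithmic derivatives gives

$$
p_*\propto j_0(kr)-j_0(z),\qquad z\cot z=\Gamma+kz,\qquad z=kR_*\in(\pi,3\pi/2).
$$

This establishes the Thomas–Fermi limit described in Ref. [2].

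### D. Application to $^7$Li

The non-local model of Ref. [3] has $a=6.6$, $a_s=-27.3$ and $r_e=1000$, all in Bohr radii. Thus $\Gamma\approx5.136$ and $M\approx0.1659N$. The trap with $a_0=3\,\mu$m has $\omega\approx3.11\times10^{-4}$.

For a Gaussian $p\propto e^{-r^2/s^2}$ we have $T=3/(2s^2)$ and $I=3s^2/2$. Jensen's inequality in momentum space gives

$$
q\ge\frac1{2(2\pi)^{3/2}s^3}\left(\frac{\Gamma s^2}{s^2+3}-1\right).
$$

With $s^2=1/\omega$, this proves the first condition in (18). With $s=2$ and $N=300$, it gives $Mq>0.382$, whereas $T+\omega^2I<0.376$. The value $M_g$ corresponds to $N\approx0.238\,a_0/|a_s|\approx495$, so the second condition also holds.

For these parameters the GP ground state therefore has its first-order transition below $N=300$. The dilute state remains a local minimizer at least up to $N=490$. The limiting cluster radius follows from $z\approx3.42$ and is $R_*\approx1.68\,r_e\approx0.089\,\mu$m.

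A constant radius cannot persist to arbitrarily large $N$ at a fixed core size. The $N$ balls of diameter $a$ are disjoint, so their second moment is at least that of one ball of the same total volume. For any wave function this gives

$$
r_{av}^2\ge\tfrac3{20}\,a^2\left(N^{2/3}-1\right).\tag{22}
$$

The bound also applies to the van der Waals Hamiltonian of Ref. [3], whose core is $1.60$ nm. It gives $r_{av}>6.1$ nm at $N=1000$. The $N$-independent cluster size of order $3$ nm reported there therefore cannot describe the exact ground state at large $N$.

## VI. CONCLUSIONS

We have proved the dependence on trap size found approximately in Refs. [2,3], for every kernel in the class of Sec. II with negative total scattering length. Wide traps have a single first-order gas–cluster transition. Multiple stationary states end at a finite trap strength, where a breathing mode becomes soft. In tighter traps there is one analytic branch for all particle numbers. At large $M$, the cluster approaches a profile that does not depend on the trap.

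Three limitations remain.

1. We have not computed $\omega_c$. The estimate $a_0\approx5r_e$ of Ref. [2] remains numerical.
2. The many-body statements concern the ground state as $N\to\infty$ at fixed $M$, with $\widehat W\ge0$. We give no finite-$N$ error bound, and metastability is established only within GP theory.
3. The core must be small compared with the range of the attraction. This describes the non-local $^7$Li model and damped van der Waals tails. It does not describe the undamped $-C_6/r^6$ potential of Ref. [3], for which we have proved only (22).
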